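\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\ba}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title[Closed horocycles and the wave equation]
{Closed horocycles on geometrically finite surfaces via the wave equation}
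\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Oh on the effective equidistribution of closed horocycles, for geometrically finite hyperbolic surfaces with critical exponent above $\tfrac12$. The proof is one application of Duhamel's formula to the Casimir operator, and uses neither mixing nor the classification of unitary representations. The error term carries the whole spectral gap instead of two fifths of it.
\end{abstract}

\maketitle

\section{Introduction}
Fix a torsion-free, non-elementary, finitely generated discrete subgroup $\G$ of $G=\PSL_2(\R)$, with limit set $\Lambda(\G)\subset\R\cup\{\infty\}$ and critical exponent $\delta$. Let $N$, $A$ and $K$ be the groups formed by the matrices
$$n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
a_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad
k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.$$
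The orbits of $N$ are horocycles in the unit tangent bundle $\G\ba G$ of $\G\ba\bH^2$. The horocycle $\G\ba\G N$ is closed in exactly two situations \cite{Da}: either $\infty$ is a parabolic fixed point and $N\cap\G$ is infinite cyclic, or $\infty\notin\Lambda(\G)$ and $N\cap \G$ is trivial. In both, one asks for the behavior as $y\to0$ of
$$\psi^N(a_y):=\int_{(N\cap\G)\ba N}\psi(n_xa_y)\,dx .$$

Sarnak \cite{Sa} answered this question for lattices, using Eisenstein series. In infinite area the leading term comes from the work of Roblin \cite{Ro}. For $\delta>\frac12$, a rate was found by Kontorovich and Oh \cite{KO} when $\psi$ is $K$-invariant, and by Lee and Oh \cite{LO} in general. The proof in \cite{LO} thickens the horocycle, invokes the decay of matrix coefficients, and then removes the thickening by an iteration. We show that all three steps can be omitted.

\medskip
\noindent{\bf The theorem of Lee and Oh:}
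From now on $\frac12<\delta<1$. In the coordinates $g=n_xa_yk_\theta$, $0\le\theta<\pi$, we use the Haar measure and the Casimir operator
$$dg=\frac{dx\,dy\,d\theta}{\pi y^2},\qquad
\mathcal C=-y^2(\partial_x^2+\partial_y^2)+y\,\partial_x\partial_\theta .$$
The Sobolev norm $\cS_m(f)$ is the largest $L^2(\G\ba G)$-norm of a derivative of $f$ of order at most $m$, taken along a fixed basis of the Lie algebra.

On $K$-invariant functions $\mathcal C$ is the Laplacian $\Delta$ of $\G\ba\bH^2$. By Patterson \cite{Pa} and Lax and Phillips \cite{LP}, the spectrum of $\Delta$ below $\frac14$ consists of finitely many eigenvalues. The lowest is $\delta(1-\delta)$; it is simple, with eigenfunction
\begin{equation}\label{pat}
\phi_0(n_xa_yk_\theta)=\int_\R\left(\frac{(1+u^2)y}{(x-u)^2+y^2}\right)^{\delta}d\nu_i(u)>0 .
\end{equation}
Here $\nu_i$ is the Patterson measure, scaled so that $\|\phi_0\|_2=1$. It is a finite measure on $\Lambda(\G)$ without atoms, and it is conformal: $\nu_i(\gamma E)=\int_E|\gamma'|^\delta d\nu_i$ for $\gamma\in\G$, with $|\gamma'|$ measured in the metric $|du|/(1+u^2)$ (\cite{Pa}, \cite{Su}). Write the bottom of the rest of the spectrum as $s_1(1-s_1)$, with $\frac12\le s_1<\delta$, and fix a spectral gap
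$$0<\s_\G<\delta-s_1 .$$

We say that $f$ has weight $\ell\in\Z$ if $f(gk_\theta)=e^{2i\ell\theta}f(g)$. The eigenspace $V\subset L^2(\G\ba G)$ of $\mathcal C$ for $\delta(1-\delta)$ has an orthonormal basis $\{\phi_\ell:\ell\in\Z\}$ with $\phi_\ell$ of weight $\ell$. If $\G\ba\G N$ is closed, then
$$\phi_\ell^N(a_y)=c_{\phi_\ell}\,y^{1-\delta}\qquad(y>0)$$
for a constant $c_{\phi_\ell}\neq0$. Both facts are proved below.

\begin{thm}\label{main}
Suppose that $\G\ba\G N$ is closed. For $\psi\in C_c^\infty(\G\ba G)$ and $0<y\le y_0$,
$$\psi^N(a_y)=\sum_{\ell\in\Z}c_{\phi_\ell}\la\psi,\phi_\ell\ra\,y^{1-\delta}
+O\big(\cS_3(\psi)\,y^{1-\delta+\s_\G}\big),$$
and $\sum_\ell|c_{\phi_\ell}\la\psi,\phi_\ell\ra|\ll\cS_1(\psi)$. The implied constants depend only on $\G$ and $\s_\G$, and $y_0>0$ depends only on $\G$ and the support of $\psi$.
\end{thm}

\begin{rmk}\rm
\begin{enumerate}
\item The main theorem of \cite{LO} is this statement with $2\s_\G/5$ in place of $\s_\G$ and $\cS_2$ in place of $\cS_1$.
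\item The proof applies to any smoothly weighted piece of the horocycle, closed or not; see Theorem \ref{piece}.
\end{enumerate}
\end{rmk}

The Burger-Roblin measure $m^{\BR}_N$ on $\G\ba G$ is induced by the measure
$$\tilde m^{\BR}_N(\Psi)=\int\Psi(ka_yn_x)\,y^{\delta-1}\,dx\,dy\,d\nu_i(k(\infty)),\qquad\Psi\in C_c(G).$$
(The introduction of \cite{LO} has $k(0)$ here. We use the base point $k(\infty)$ of the horocycle $kN$, in agreement with the Hopf coordinates in Section 6 of that paper.) Put
$$d\mu(u)=(1+u^2)^\delta d\nu_i(u),\qquad
\omega=\int_\R\frac{dx}{(1+x^2)^{\delta}}=\frac{\sqrt\pi\,\G(\delta-\frac12)}{\G(\delta)} .$$
By conformality, $\mu$ is invariant under $N\cap\G$. For a closed horocycle, $\kappa_\G:=\omega\,\mu((N\cap\G)\ba N)$ is therefore well defined, finite and positive. The second form of the theorem in \cite{LO} also follows directly:

\begin{thm}\label{mainbr}
In the setting of Theorem \ref{main},
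$$\psi^N(a_y)=\kappa_\G\,m_N^{\BR}(\psi)\,y^{1-\delta}+O\big(\cS_3(\psi)\,y^{1-\delta+\s_\G}\big).$$
\end{thm}

\medskip
\noindent{\bf The method and related work:}
In the time variable $t=\log(1/y)$, a normalized horocycle average solves the wave equation for $\mathcal C$ with a bounded forcing term. Duhamel's formula and the spectral theorem express it as a finite sum of exponentials plus the desired error. The exponentials coming from the discrete series grow faster than the average of $\phi_0$. As $|\psi|$ is at most a multiple of $\phi_0$, they cannot occur.

The idea of extracting a differential equation from the Casimir operator is due to Ratner \cite{Rat} for matrix coefficients and to Burger \cite{Bur} for horocycle averages. It was developed by Str\"ombergsson \cite{St} and Ravotti \cite{Rav}, among others. In those papers the equation is solved in each irreducible representation or eigenspace, case by case, and the pieces are reassembled. Edwards \cite{Ed1} combined this method with a study of the $\phi_\ell$ to treat non-closed horocycles in infinite area. He obtained the full spectral gap, with the norm $\cS_4$.

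The use of the wave equation and of the abstract spectral theorem in infinite volume goes back to \cite{LP}; see also Kontorovich \cite{Ko}. The work closest to ours is that of Lutsko \cite{Lu}, who applies this technique to closed horospheres. He thickens in the $A$ and $K$ directions, and for surfaces he saves half of the gap, with a weaker norm on $\psi$. A different route passes through matrix coefficients. Edwards and Oh \cite{EO} derive their asymptotics from the classification of unitary representations, and Edwards \cite{Ed2} has a short argument, for lattices, that transfers a given decay rate to horospheres without loss.

What we add is a way of running Burger's method on all of $L^2(\G\ba G)$ at once, with one Green's function and no thickening. Apart from the facts quoted above, we need only the basic properties of $\mathcal C$ listed at the start of the next section, and the local Sobolev inequality.

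\section{Base eigenfunctions and the low spectrum}
Let $\cH^\infty$ be the space of smooth vectors of $L^2(\G\ba G)$, that is, of smooth functions with all $\cS_m$ finite. A function is $K$-finite if it is a finite sum of functions having a weight. Set
$$D=\tfrac14-\mathcal C,\qquad r_0=\delta-\tfrac12,\qquad\beta=r_0-\s_\G ,$$
so that $0\le s_1-\frac12<\beta<r_0<\frac12$.

The operator $D$ is essentially self-adjoint on $\cH^\infty$ \cite{NS} and commutes with right translations. So for a bounded Borel function $F$ on $\R$, the operator $F(D)$ commutes with $G$. Hence it preserves $\cH^\infty$ and weights, and
\begin{equation}\label{calc}
\cS_m(F(D)f)\le\sup|F|\cdot\cS_m(f).
\end{equation}

The raising operator $\cR=e^{2i\theta}(iy\partial_x+y\partial_y+\frac1{2i}\partial_\theta)$, its complex conjugate $\cL$, and $\partial_\theta$ span the complexified Lie algebra of left-invariant vector fields. The first two change weights by $+1$ and $-1$ respectively. We have $\cR^*=-\cL$ on $\cH^\infty$, and in weight $\ell$,
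\begin{equation}\label{rl}
\cR\cL=D-(\ell-\tfrac12)^2,\qquad\cL\cR=D-(\ell+\tfrac12)^2 ;
\end{equation}
see \cite[Ch. 2]{Bump}.

The next lemma recovers formulas of \cite{BKS} and \cite{LO}. For $\ell\in\Z$, put $h_\ell(n_xa_yk_\theta)=y^\delta e^{2i\ell\theta}$ and
$$\Phi_\ell(g)=\int_Kh_\ell(k^{-1}g)\,d\nu_i(k(\infty)),\qquad
\rho_\ell=\prod_{j=0}^{|\ell|-1}\frac{1-\delta+j}{\delta+j}\le1 .$$
If $\gamma\in G$ has bottom row $(c,d)$ and $z=x+iy$, then
$$h_\ell(\gamma n_xa_y)=\frac{y^\delta}{|cz+d|^{2\delta}}\left(\frac{c\bar z+d}{cz+d}\right)^{\ell}.$$
For $\gamma=k^{-1}$ and $u=k(\infty)\ne\infty$, we have $cz+d=\pm(z-u)/\sqrt{1+u^2}$. Thus
\begin{equation}\label{conv}
\Phi_\ell(n_xa_y)=y^{-\delta}\int_\R p_\ell\Big(\frac{x-u}y\Big)d\mu(u),\qquad
p_\ell(v):=\frac1{(1+v^2)^{\delta}}\Big(\frac{v-i}{v+i}\Big)^{\ell}.
\end{equation}
In particular $\Phi_0=\phi_0$, by \eqref{pat}.

\begin{lem}\label{base}
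The function $\Phi_\ell$ lies in $\cH^\infty$, has weight $\ell$, and satisfies $D\Phi_\ell=r_0^2\Phi_\ell$ and $\|\Phi_\ell\|_2^2=\rho_\ell$. For $\ell\ge0$ it is a non-zero multiple of $\cR^\ell\phi_0$.
\end{lem}
\begin{proof}
The relations
$$Dh_\ell=r_0^2h_\ell,\qquad\cR h_\ell=(\delta+\ell)h_{\ell+1},\qquad\cL h_\ell=(\delta-\ell)h_{\ell-1}$$
pass to $\Phi_\ell$ by left invariance. So $\Phi_\ell$ is a non-zero multiple of $\cR^\ell\phi_0$ or of $\cL^{-\ell}\phi_0$, and is $\G$-invariant. Its derivatives are finite combinations of the $\Phi_j$, and $|\Phi_j|\le\phi_0$; hence $\Phi_\ell\in\cH^\infty$. By \eqref{rl},
$$(\delta+\ell)^2\|\Phi_{\ell+1}\|_2^2=-\la\cL\cR\Phi_\ell,\Phi_\ell\ra=(\delta+\ell)(1-\delta+\ell)\|\Phi_\ell\|_2^2 .$$
Together with $\Phi_{-\ell}=\overline{\Phi_\ell}$, this gives the norm.
\end{proof}

We set $\phi_\ell=\rho_\ell^{-1/2}\Phi_\ell$. Let $\Pi$ be the spectral projection of $D$ for the interval $(\beta^2,\infty)$. By the choice of $\s_\G$, the only $K$-invariant vectors in the range of $\Pi$ are the multiples of $\phi_0$. The classical lowering argument carries this information to every weight.

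\begin{lem}\label{low}
If $f\in\cH^\infty$ is $K$-finite, then $\Pi f$ is a finite sum $\sum_rf_r$, where
$$r\in\{r_0\}\cup\{\tfrac12,\tfrac32,\tfrac52,\dots\},\qquad f_r\in\cH^\infty,\qquad Df_r=r^2f_r .$$
Moreover $f_{r_0}=\sum_\ell\la f,\phi_\ell\ra\phi_\ell$.
\end{lem}
\begin{proof}
We may assume that $f=\Pi f$ has weight $\ell$ and, after complex conjugation, that $\ell\ge0$. Then $\cL^\ell f$ is $K$-invariant and fixed by $\Pi$, so it is a multiple of $\phi_0$. By \eqref{rl},
$$q(D)f=\cR^\ell\cL^\ell f\in\C\phi_\ell,\qquad\text{where }\ q(\lambda)=\prod_{j=1}^\ell\big(\lambda-(j-\tfrac12)^2\big).$$
Since $q(r_0^2)\ne0$, some $f-c\phi_\ell$ is annihilated by $q(D)$. It is then a sum of eigenvectors whose eigenvalues are roots of $q$. Orthogonality of eigenspaces gives $c=\la f,\phi_\ell\ra$.
\end{proof}

As the $K$-finite smooth vectors are dense, the $\phi_\ell$ form an orthonormal basis of $V$. Bessel's inequality for $\psi$ and $\partial_\theta\psi$, with Cauchy-Schwarz, gives
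\begin{equation}\label{sum}
\sum_\ell|\la\psi,\Phi_\ell\ra|\le\sum_\ell|\la\psi,\phi_\ell\ra|
\ll\Big(\sum_\ell(1+4\ell^2)|\la\psi,\phi_\ell\ra|^2\Big)^{1/2}\ll\cS_1(\psi).
\end{equation}

\section{The average of $\Phi_\ell$ along a horocycle}
\begin{prop}\label{avg}
For $\ell\in\Z$ and $\eta\in C_c(\R)$,
$$\lim_{y\to0}\;y^{\delta-1}\int_\R\eta(x)\Phi_\ell(n_xa_y)\,dx=\omega\rho_\ell\,\mu(\eta).$$
If $\G\ba\G N$ is closed, then $\Phi_\ell^N(a_y)=\kappa_\G\rho_\ell\,y^{1-\delta}$ for all $y>0$.
\end{prop}
\begin{proof}
The function $(v-i)p_\ell(v)$ vanishes at $\pm\infty$ because $\delta>\frac12$, and its derivative is $(1-\delta+\ell)p_\ell-(\delta+\ell)p_{\ell+1}$. Since also $p_{-\ell}=\overline{p_\ell}$, it follows that $\int p_\ell=\omega\rho_\ell$. By \eqref{conv},
\begin{equation}\label{fub}
y^{\delta-1}\int_\R\eta(x)\Phi_\ell(n_xa_y)\,dx=\int_\R\int_\R\eta(u+yv)\,p_\ell(v)\,dv\,d\mu(u).
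\end{equation}
The inner integral is bounded and tends to $\omega\rho_\ell\,\eta(u)$. For large $|u|$ and $y\le1$ it is $O_\eta(y^{2\delta-1}|u|^{-2\delta})$, because $v$ is confined to an interval of length $O_\eta(1/y)$ on which $|v|\ge|u|/2y$. As $(1+u^2)^{-\delta}$ is $\mu$-integrable, dominated convergence proves the first claim.

For the second, take for $\eta$ in \eqref{fub} the indicator function of a fundamental domain of $N\cap\G$ in $\R$. Then $\int\eta(u+yv)\,d\mu(u)=\mu((N\cap\G)\ba N)$ for every $v$, and we integrate in $u$ first.
\end{proof}

In particular, for a closed horocycle,
\begin{equation}\label{cl}
c_{\phi_\ell}=\kappa_\G\sqrt{\rho_\ell},\qquad c_{\phi_\ell}\la\psi,\phi_\ell\ra=\kappa_\G\la\psi,\Phi_\ell\ra .
\end{equation}

\section{The wave equation for horocycle averages}
We first record a crude form of a standard pointwise bound (compare \cite{St}, \cite{Ed1}). Here $d$ is the hyperbolic distance.

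\begin{lem}\label{sob}
For $f\in\cH^\infty$ and $g\in G$, we have $|f(g)|\ll e^{d(i,g(i))/2}\cS_2(f)$.
\end{lem}
\begin{proof}
Let $z=g(i)$ and $B=\{b\in G:d(i,b(i))<1\}$. The Sobolev inequality on the three-dimensional set $B$, applied to $b\mapsto f(gb)$, gives $|f(g)|^2\ll M\cS_2(f)^2$, where $M$ is the maximal multiplicity of the projection $gB\to\G\ba G$. We have
$$M\le\#\{\gamma\in\G:d(z,\gamma z)<2\}\le\#\{\gamma\in\G:d(z,\gamma i)<d(z,i)+2\}.$$
The points $\gamma i$ are uniformly separated, and a disc of radius $R$ has area $O(e^R)$. Hence $M\ll e^{d(i,z)}$.
\end{proof}

Fix $\eta\in C_c^\infty(\R)$; implied constants may now depend on $\eta$. Fix also a smooth function $\chi$ with $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1$. Define linear functionals on $\cH^\infty$ by
\begin{gather*}
u_t(f)=e^{t/2}\int_\R\eta(x)f(n_xa_{e^{-t}})\,dx,\qquad U_t(f)=\chi(t)u_t(f),\\
b_t(f)=\partial_t^2U_t(f)-U_t(Df).
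\end{gather*}

\begin{lem}\label{force}
For all $t\ge0$ and $f\in\cH^\infty$, we have $|b_t(f)|\ll\cS_3(f)$.
\end{lem}
\begin{proof}
Put $y=e^{-t}$. For $x$ in the support of $\eta$ we have $d(i,x+iy)\le t+O(1)$. So by Lemma \ref{sob}, the functions $f$, $\partial_\theta f$ and $y\partial_yf$ are $O(y^{-1/2}\cS_3(f))$ at $n_xa_y$. Now
$$e^{-t/2}\,\partial_t^2\,e^{t/2}=y^2\partial_y^2+\tfrac14=D-y^2\partial_x^2+y\,\partial_x\partial_\theta .$$
Integrating by parts in $x$, we obtain
$$\partial_t^2u_t(f)-u_t(Df)=-y^{1/2}\int_\R\big(y\,\eta''(x)f(n_xa_y)+\eta'(x)\,\partial_\theta f(n_xa_y)\big)\,dx ,$$
which is $O(\cS_3(f))$. The remaining terms of $b_t(f)$ are $2\chi'\,\partial_tu_t(f)+\chi''u_t(f)$. They vanish unless $0\le t\le1$, and so are also $O(\cS_3(f))$.
\end{proof}

For $r>0$, we can therefore define a linear functional on $\cH^\infty$ by
$$\cA_r(f)=\frac1{2r}\int_0^\infty e^{-rt}\,b_t(f)\,dt .$$

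\begin{prop}\label{wave}
Let $f\in\cH^\infty$ be $K$-finite, with $\Pi f=\sum_rf_r$ as in Lemma \ref{low}. For $T\ge1$,
$$u_T(f)=\sum_r\cA_r(f_r)\,e^{rT}+O\big(\cS_3(f)\,e^{\beta T}\big),$$
where the implied constant is independent of $f$ and $T$.
\end{prop}
\begin{proof}
For $\lambda,\tau\in\R$, put
$$\sigma_\tau(\lambda)=\frac{\sinh(\tau\sqrt\lambda)}{\sqrt\lambda}=\int_0^\tau\cosh(s\sqrt\lambda)\,ds .$$
By Lemma \ref{low}, the spectral measure of $f$ for $D$ is carried by a half-line $(-\infty,\lambda_f]$. On this half-line $\partial_\tau^j\sigma_\tau(\lambda)=O((1+|\lambda|)^j)$, locally uniformly in $\tau$. By \eqref{calc}, the curve $w_\tau=\sigma_\tau(D)f$ is thus smooth in every norm $\cS_m$. By Lemma \ref{sob}, $w_\tau(g)$ is a smooth function of $(\tau,g)$. It satisfies
$$\partial_\tau^2w_\tau=Dw_\tau,\qquad w_0=0,\qquad\partial_\tau w_\tau|_{\tau=0}=f .$$

Hence $v(t,\tau)=U_t(w_\tau)$ solves $(\partial_t^2-\partial_\tau^2)v=b_t(w_\tau)$, and so
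$$\frac d{dt}\Big[(\partial_tv+\partial_\tau v)(t,T-t)\Big]=b_t(w_{T-t}).$$
The bracket equals $0$ at $t=0$, and $U_T(f)=u_T(f)$ at $t=T$. This gives Duhamel's formula
\begin{equation}\label{duh}
u_T(f)=\int_0^Tb_t(w_{T-t})\,dt=\int_0^\infty b_t\big(\mathbf 1_{t\le T}\,w_{T-t}\big)\,dt .
\end{equation}

Next we separate the growing exponentials. For $\tau\in\R$, define
$$\cG_\tau(\lambda)=\begin{cases}\mathbf 1_{\tau\ge0}\,\sigma_\tau(\lambda)&\text{if }\lambda\le\beta^2,\\[2pt]
-e^{-r|\tau|}/2r&\text{if }\lambda=r^2\text{ with }r>\beta.\end{cases}$$
In both cases $|\cG_\tau(\lambda)|\le e^{\beta\tau}/\beta$. Since $\mathbf 1_{\tau\ge0}\cdot2\sinh(r\tau)=e^{r\tau}-e^{-r|\tau|}$, we have
$$\mathbf 1_{\tau\ge0}\,w_\tau=\sum_r\frac{e^{r\tau}}{2r}f_r+\cG_\tau(D)f .$$
Insert this in \eqref{duh}, with $\tau=T-t$. The finite sum contributes $\sum_r\cA_r(f_r)e^{rT}$. By Lemma \ref{force} and \eqref{calc}, the last term contributes
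$$\int_0^\infty b_t\big(\cG_{T-t}(D)f\big)\,dt\ll\cS_3(f)\int_0^\infty\frac{e^{\beta(T-t)}}{\beta}\,dt=\frac{\cS_3(f)\,e^{\beta T}}{\beta^2}.\qedhere$$
\end{proof}

\section{Equidistribution of horocycles}
The following theorem does not require $\G\ba\G N$ to be closed.

\begin{thm}\label{piece}
Let $\eta\in C_c^\infty(\R)$. For $\psi\in C_c^\infty(\G\ba G)$ and $0<y\le e^{-1}$,
$$\int_\R\eta(x)\psi(n_xa_y)\,dx=\omega\,\mu(\eta)\sum_{\ell\in\Z}\la\psi,\Phi_\ell\ra\,y^{1-\delta}
+O\big(\cS_3(\psi)\,y^{1-\delta+\s_\G}\big),$$
with an implied constant depending only on $\G$, $\s_\G$ and $\eta$.
\end{thm}
\begin{proof}
Suppose first that $\psi$ is $K$-finite, and apply Proposition \ref{wave} to it. Since $\phi_0$ is positive and continuous, $|\psi|\le C_\psi\phi_0$ for some $C_\psi$. Proposition \ref{avg}, applied to $|\eta|$ and $\ell=0$, then shows that $u_T(\psi)=O_\psi(e^{r_0T})$. Every exponent $r\ne r_0$ in the finite sum of Proposition \ref{wave} is at least $\frac12>r_0$, so its coefficient must be zero. We are left with
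\begin{equation}\label{one}
u_T(\psi)=\cA_{r_0}(\psi_{r_0})\,e^{r_0T}+O\big(\cS_3(\psi)\,e^{\beta T}\big).
\end{equation}
The implied constant is that of Proposition \ref{wave}, and does not involve $C_\psi$.

To evaluate the coefficient, apply Propositions \ref{wave} and \ref{avg} to $\Phi_\ell$:
$$\cA_{r_0}(\Phi_\ell)=\lim_{T\to\infty}e^{-r_0T}u_T(\Phi_\ell)=\omega\rho_\ell\,\mu(\eta).$$
By Lemma \ref{low}, $\psi_{r_0}$ is the finite sum $\sum_\ell\rho_\ell^{-1}\la\psi,\Phi_\ell\ra\Phi_\ell$. Hence
$$\cA_{r_0}(\psi_{r_0})=\omega\,\mu(\eta)\sum_\ell\la\psi,\Phi_\ell\ra .$$
Multiplying \eqref{one} by $e^{-T/2}$ and putting $y=e^{-T}$ gives the claim.

For general $\psi$, the partial sums of the Fourier series in $\theta$ are $K$-finite and supported in the compact set $\operatorname{supp}(\psi)K$. They converge to $\psi$ uniformly with all derivatives. We pass to the limit for fixed $y$, using \eqref{sum} for the main term.
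\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sum}, \eqref{cl} and Theorem \ref{piece}, it is enough to find $\eta\in C_c^\infty(\R)$, depending only on $\G$, such that
$$\omega\,\mu(\eta)=\kappa_\G\qquad\text{and}\qquad\int_\R\eta(x)\psi(n_xa_y)\,dx=\psi^N(a_y)\quad\text{for }y\le y_0 .$$

If $N\cap\G$ is generated by $n_{x_0}$, choose $\eta$ with $\sum_{j\in\Z}\eta(x+jx_0)=1$. Both identities then hold, the second for every $y$.

If $\infty\notin\Lambda(\G)$, choose $\eta$ equal to $1$ on a bounded open interval $J\supset\Lambda(\G)$. The first identity is clear. The points $x+iy$ with $\psi(n_xa_y)\ne0$ stay within a bounded distance of the orbit $\G(i)$, so on the boundary they accumulate only at $\Lambda(\G)$. Those with $x\notin J$ therefore lie in a compact subset of $\bH^2$ determined by $\operatorname{supp}(\psi)$. The second identity holds for $y$ below this set.
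\end{proof}

\section{The main term as the Burger-Roblin measure}
In \cite{LO} the following identity is obtained by comparison with two theorems of Roblin. It is also an instance of Fourier inversion on $K$.

\begin{prop}\label{br}
For $\psi\in C_c^\infty(\G\ba G)$, we have $\sum_{\ell\in\Z}\la\psi,\Phi_\ell\ra=m_N^{\BR}(\psi)$.
\end{prop}
\begin{proof}
Write $\psi(g)=\sum_{\gamma\in\G}\Psi(\gamma g)$ with $\Psi\in C_c^\infty(G)$. Unfolding and using the definition of $\Phi_\ell$, we get
$$\la\psi,\Phi_\ell\ra=\int\Big(\frac1\pi\int_0^\pi\Psi(kn_xa_yk_\theta)e^{-2i\ell\theta}d\theta\Big)y^{\delta-2}\,dx\,dy\,d\nu_i(k(\infty)).$$
The Fourier coefficients in parentheses vanish for $(k,x,y)$ outside a fixed compact set, and are uniformly $O((1+\ell^2)^{-1})$. Their sum is $\Psi(kn_xa_y)$. Since $n_xa_y=a_yn_{x/y}$,
$$\sum_\ell\la\psi,\Phi_\ell\ra=\int\Psi(ka_yn_x)\,y^{\delta-1}\,dx\,dy\,d\nu_i(k(\infty))=\tilde m_N^{\BR}(\Psi).\qedhere$$
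\end{proof}

Theorem \ref{main}, \eqref{cl} and Proposition \ref{br} together give Theorem \ref{mainbr}.

\begin{rmk}\rm
In \cite{LO}, Theorem \ref{mainbr} is stated for lattices as well, where $\delta=1$ and $r_0=\frac12$. The error term can be obtained in the same way. The proof of Lemma \ref{low} gives $(D-\frac14)q(D)f=0$, so $\Pi f$ is still a finite sum of eigenvectors, and Proposition \ref{wave} is unchanged. The trivial bound $u_T(\psi)=O_\psi(e^{T/2})$ removes all $r>\frac12$. Thus, for $K$-finite $\psi$, the average $\psi^N(a_y)$ is within $O(\cS_3(\psi)y^{\s_\G})$ of its limit, which is identified by Sarnak's theorem \cite{Sa}. General $\psi$ follow by approximation as before.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BKS} J. Bourgain, A. Kontorovich and P. Sarnak, \emph{Sector estimates for hyperbolic isometries}, Geom. Funct. Anal. 20 (2010), 1175--1200.

\bibitem{Bump} D. Bump, \emph{Automorphic forms and representations}, Cambridge Univ. Press, 1997.

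\bibitem{Bur} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990), 779--803.

\bibitem{Da} F. Dal'Bo, \emph{Topologie du feuilletage fortement stable}, Ann. Inst. Fourier 50 (2000), 981--993.

\bibitem{Ed1} S. C. Edwards, \emph{Effective equidistribution of the horocycle flow on geometrically finite hyperbolic surfaces}, arXiv:1903.04290.

\bibitem{Ed2} S. C. Edwards, \emph{Expanding translates of horospheres and the decay of matrix coefficients}, arXiv:2612.50748.

\bibitem{EO} S. Edwards and H. Oh, \emph{Spectral gap and exponential mixing on geometrically finite hyperbolic manifolds}, arXiv:2001.03377.

\bibitem{Ko} A. Kontorovich, \emph{The hyperbolic lattice point count in infinite volume with applications to sieves}, Duke Math. J. 149 (2009), 1--36.

\bibitem{KO} A. Kontorovich and H. Oh, \emph{Almost prime Pythagorean triples in thin orbits}, J. Reine Angew. Math. 667 (2012), 89--131.

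\bibitem{LP} P. Lax and R. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982), 280--350.

\bibitem{LO} M. Lee and H. Oh, \emph{Effective equidistribution of closed horocycles for geometrically finite surfaces}, arXiv:1202.0848.

\bibitem{Lu} C. Lutsko, \emph{An abstract spectral approach to horospherical equidistribution}, arXiv:2211.01900.

\bibitem{NS} E. Nelson and W. F. Stinespring, \emph{Representation of elliptic operators in an enveloping algebra}, Amer. J. Math. 81 (1959), 547--560.

\bibitem{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem{Rat} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987), 267--288.

\bibitem{Rav} D. Ravotti, \emph{Asymptotics and limit theorems for horocycle ergodic integrals \`a la Ratner} (with an appendix by E. Corso), J. \'Ec. polytech. Math. 10 (2023), 305--334.

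\bibitem{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{Sa} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. 34 (1981), 719--739.

\bibitem{St} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. 7 (2013), 291--328.

\bibitem{Su} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.

\end{thebibliography}

\end{document}
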